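\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}

\title{A Short Proof that the Assignment Flow Has No Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The assignment flow labels data on a graph by means of coupled replicator
equations. Savarino and Schn\"orr proved that it is not a Fisher-Rao gradient
flow if there are at least three labels and some distance vector is not
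constant. We give a short, self-contained proof of this theorem. It consists of
restricting the flow to one vertex and clearing a denominator before comparing
two mixed derivatives. The differential of the similarity map and its adjoint
are not needed. As a complement, we determine all graphs and data for which a
potential exists, locally or globally, for any number of labels.
\end{abstract}

\tableofcontents

\section{Introduction}

Gradient flows are among the best understood dynamical systems, so it is natural
to ask of any dynamical model for classification whether it descends along an
objective function. The \emph{assignment flow}, introduced by \AA str\"om, Petra,
Schmitzer and Schn\"orr \cite{APSS17}, attaches a probability vector over a set
of labels to each vertex of a graph. These vectors evolve by replicator
equations, which are coupled through geometric averaging. A replicator equation
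is a gradient flow for the Fisher-Rao metric precisely when its fitness function
is integrable along the simplex; see \cite{HS03,San09} for this classical
circle of ideas.

Savarino and Schn\"orr \cite[Thm.~3.4]{SS21} showed that integrability fails for
the assignment flow. Their proof rests on three lemmas. The first develops the
lifting maps as a Lie group action and computes their differentials, the second
derives a closed form of the similarity map $S$, and the third computes $dS$ and
its adjoint $dS^{\top}$. The difference $dS-dS^{\top}$ is then evaluated on a
specially constructed point and direction. We know of no other proof. The
convergence analysis \cite{ZZS22}, for instance, quotes the result from
\cite{SS21}.

\medskip
\noindent\textbf{Contribution and Organization.}
Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:proof} we
prove the theorem under its original hypotheses, using only these definitions
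and the symmetry of second derivatives. The point is that, at a single vertex,
the similarity vector is a quotient whose \emph{numerator is already a
gradient}. After multiplying by the denominator, all derivatives of the numerator
cancel from the integrability condition. What remains is an equality of two
products, and at an explicit point exactly one of them is zero.

Three ingredients are not new. The closed form in Lemma~\ref{lem:mean} is
\cite[Lemma~3.2]{SS21}, and normalized geometric means already appear in
\cite[Lemma~5]{APSS17}; we include a direct proof. Testing second derivatives at
a point where two entries of the similarity vector agree is also done in
\cite{SS21}. Clearing the denominator is the classical device of an integrating
factor. Our contribution is the observation that this device makes the
computation of $dS$ and $dS^{\top}$ unnecessary.

The remaining material is not needed for the theorem.
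Section~\ref{sec:all} lists all cases in which a potential exists.
Section~\ref{sec:S} shows that the $S$-parametrization of \cite{SS21} can be
obtained without $dS$ as well. We conclude in Section~\ref{sec:concl}. The
continuous-domain problem studied in \cite[Sec.~4]{SS21} is not considered here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We write $e_1,\dots,e_c$ for the unit vectors of $\R^c$, $\one$ for their sum, and
$\la\cdot,\cdot\ra$ for the Euclidean inner product of vectors or matrices.
Products, quotients, powers, exponentials and logarithms of vectors are taken
entrywise. A vector is \emph{constant} if it lies in $\R\one$. For positive
vectors, $p\propto r$ means that $p$ is a positive scalar multiple of $r$. The
derivative in a fixed direction $u$ is denoted by $\partial_u$.

\subsection{Assignment Manifold and Flow}

The setting is that of \cite[Sec.~2.2]{SS21}.

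\subsubsection{Assignment Manifold}

For $c\ge 2$ labels, the open simplex, its tangent space and the Fisher-Rao
metric are
\[
\mc S=\{p\in\R^c: p>0,\ \la\one,p\ra=1\},\qquad
T_0=\{u\in\R^c:\la\one,u\ra=0\},\qquad
g_p(u,v)=\la u/p,v\ra .
\]
The replicator map $R_p\colon\R^c\to T_0$, the exponential map
$\Exp_p\colon T_0\to\mc S$ and its inverse are given by
\[
R_pv=pv-\la p,v\ra p,\qquad
\Exp_p(u)\propto p\,e^{u/p},\qquad
\Exp_p^{-1}(r)=R_p\log(r/p).
\]
Since $(R_pv)/p$ differs from $v$ by a constant vector,
\begin{equation}\label{eq:R}
\Exp_p(R_pv)\propto p\,e^{v}
\qquad\text{and}\qquad
g_p(R_pv,u)=\la v,u\ra
\qquad (v\in\R^c,\ u\in T_0).
\end{equation}
For an undirected graph with vertex set $\mc I=\{1,\dots,n\}$, the
\emph{assignment manifold} is $\mc W=\mc S^n$ with the product metric. Its points
are matrices $W$ with rows $W_i\in\mc S$, and $R_W$ acts row by row.

\subsubsection{Assignment Flow}

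Let $\mc N_i$ consist of the vertex $i$ and its neighbors. We are given weights
$\omega_{ij}>0$ for $j\in\mc N_i$, with $\sum_{j\in\mc N_i}\omega_{ij}=1$, and put
$\omega_{ij}=0$ for $j\notin\mc N_i$. In particular $\omega_{ii}>0$. The data enter
through \emph{distance vectors} $D_i\in\R^c$ and a scale $\rho>0$. The
\emph{likelihood vectors} $L_i\in\mc S$ and the \emph{similarity vectors}
$S_i\in\mc S$ are
\begin{equation}\label{eq:LS}
L_i\propto W_i\,e^{-D_i/\rho},\qquad
S_i(W)=\Exp_{W_i}\Big(\sum_{j}\omega_{ij}\Exp_{W_i}^{-1}(L_j)\Big),
\end{equation}
and the \emph{assignment flow} is
\begin{equation}\label{eq:AF}
\dot W=R_WS(W),\qquad W_i(0)=\one/c\quad(i\in\mc I).
\end{equation}
A \emph{potential} is a function $J\colon\mc W\to\R$ with
$R_WS(W)=-\grad J(W)$ for all $W$. By the definition of the Riemannian gradient
and the second identity in \eqref{eq:R}, this means
\begin{equation}\label{eq:pot}
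-\partial_XJ(W)=\sum_{i}\la S_i(W),X_i\ra
\qquad\text{for all } W\in\mc W,\ X\in T_0^n .
\end{equation}
As $S$ is smooth, any differentiable potential is smooth.

\section{Potentials of the Assignment Flow}

\subsection{Non-Potential Flow}\label{sec:proof}

We first write the similarity vectors as geometric means. We then settle the
question on a single simplex, to which Theorem~\ref{thm:main} reduces at once.

\begin{lemma}\label{lem:mean}
For all $i\in\mc I$ and $W\in\mc W$,
\[
S_i(W)\propto\prod_j\big(W_j\,e^{-D_j/\rho}\big)^{\omega_{ij}} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:LS}, $S_i(W)=\Exp_{W_i}(R_{W_i}v)$ with
$v=\sum_j\omega_{ij}\log(L_j/W_i)$. Hence \eqref{eq:R} and $\sum_j\omega_{ij}=1$
give $S_i(W)\propto W_ie^{v}=\prod_jL_j^{\omega_{ij}}$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $c\ge3$ and $\omega>0$, and let $b\in\R^c$ be positive and not constant. For
$p\in\mc S$, set $q_k=(b_kp_k)^{\omega}$ and $Z=q_1+\dots+q_c$. Then no smooth
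function $\Phi\colon\mc S\to\R$ satisfies $\partial_u\Phi=\la q,u\ra/Z$ for all
$u\in T_0$.
\end{lemma}

\begin{proof}
Number the labels so that $b_1\ne b_2$, and let $u=e_1-e_2$ and $v=e_1-e_3$. Such
a function would satisfy
\begin{equation}\label{eq:cleared}
Z\,\partial_u\Phi=q_1-q_2,\qquad Z\,\partial_v\Phi=q_1-q_3 .
\end{equation}
Apply $\partial_v$ to the first equation and $\partial_u$ to the second. Each $q_k$
depends on $p_k$ only, so both right-hand sides become $dq_1/dp_1$. Subtracting
and using $\partial_v\partial_u\Phi=\partial_u\partial_v\Phi$ leaves
\begin{equation}\label{eq:products}
\partial_vZ\cdot\partial_u\Phi=\partial_uZ\cdot\partial_v\Phi .
\end{equation}
Take the point $p\in\mc S$ with $bp=t\,(1,1,2,\dots,2)$, where $t>0$ is fixed by
$\la\one,p\ra=1$. There $q_1=q_2\ne q_3$, so \eqref{eq:cleared} gives
$\partial_u\Phi=0$ and $\partial_v\Phi\ne0$. Moreover
$\partial_uZ=\omega t^{\omega-1}(b_1-b_2)\ne0$. This contradicts
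\eqref{eq:products}.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.4]{SS21}}]\label{thm:main}
If $c\ge3$ and $D_i\notin\R\one$ for some vertex $i$, then there is no
$J\colon\mc W\to\R$ with $R_WS(W)=-\grad J(W)$. Thus the assignment flow
\eqref{eq:AF} is not a Riemannian gradient descent flow.
\end{theorem}

\begin{proof}
Fix $W_j\propto e^{D_j/\rho}$ for all $j\ne i$, and let $W_i=p$ vary. By
Lemma~\ref{lem:mean}, $S_i(W)\propto(bp)^{\omega_{ii}}$, where $b=e^{-D_i/\rho}$ is
not constant. If $J$ were a potential, then by \eqref{eq:pot} the function
$\Phi(p)=-J(W)$ would contradict Lemma~\ref{lem:key}.
\end{proof}

\begin{remark}
In terms of differential forms, $Z\,d\Phi=\sum_kq_k(p_k)\,dp_k$ is closed, and
\eqref{eq:products} expresses $dZ\wedge d\Phi=0$. A potential would therefore
force the normalizing factor $Z$ to be stationary in every direction tangent to
its regular level sets. The test point exhibits such a direction in which $Z$
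changes.
\end{remark}

\subsection{All Cases Admitting a Potential}\label{sec:all}

Both hypotheses of Theorem~\ref{thm:main} can be dropped as soon as the graph has
an edge.

\begin{proposition}\label{prop:all}
For $c\ge2$, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] A potential exists on $\mc W$.
\item[(b)] A potential exists on some nonempty open subset of $\mc W$.
\item[(c)] The graph has no edges, and either $c=2$ or all $D_i$ are constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Leftrightarrow$(b): Clearly (a) implies (b). The one-form
$\theta=\sum_i\la S_i(W),dW_i\ra$ is real-analytic on the convex set $\mc W$. Under
(b), $d\theta$ vanishes on an open subset by \eqref{eq:pot}, hence everywhere.
The Poincar\'e lemma then gives (a).

(c)$\Rightarrow$(a): Without edges, $S_i=L_i$ depends on $W_i$ only. If $c=2$, each
summand of $\theta$ is a one-form on an interval and so has a primitive. If all
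$D_i$ are constant, then $S(W)=W$ and $J(W)=-\frac12\la W,W\ra$ is a potential.

(a)$\Rightarrow$(c) for $c\ge3$: All $D_i$ are constant by
Theorem~\ref{thm:main}. Suppose that $i\ne j$ are adjacent. Let $W_i=p$ vary, fix a
nonconstant $W_j$, and set all other rows to $\one/c$. Then
$S_i(W)\propto(bp)^{\omega_{ii}}$ with the nonconstant vector
$b=W_j^{\omega_{ij}/\omega_{ii}}$, and $\Phi(p)=-J(W)$ contradicts
Lemma~\ref{lem:key}.

(a)$\Rightarrow$(c) for $c=2$: Write $W_k=(x_k,1-x_k)$ and $S_k=(s_k,1-s_k)$.
Equation \eqref{eq:pot} and Lemma~\ref{lem:mean} read
\[
-\frac{\partial J}{\partial x_k}=2s_k-1,\qquad
\frac{s_k}{1-s_k}=C_k\prod_l\Big(\frac{x_l}{1-x_l}\Big)^{\omega_{kl}},
\]
with constants $C_k>0$. Suppose that $i\ne j$ are adjacent. The first equation
implies $\partial s_i/\partial x_j=\partial s_j/\partial x_i$, which by the second
means
\[
\omega_{ij}\,\frac{s_i(1-s_i)}{x_j(1-x_j)}
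=\omega_{ji}\,\frac{s_j(1-s_j)}{x_i(1-x_i)} .
\]
Let $x_i\to0$ with the other coordinates fixed. The left-hand side stays bounded.
The right-hand side is asymptotic to a positive multiple of $x_i^{\omega_{ji}-1}$,
which is unbounded because $0<\omega_{ji}\le1-\omega_{jj}<1$. Hence there is no
edge.
\end{proof}

\subsection{$S$-parametrization}\label{sec:S}

In \cite{SS21}, the formula for $dS$ serves a second purpose, namely to derive an
autonomous equation for the similarity vectors. This equation also follows
directly from Lemma~\ref{lem:mean}. Let $\Omega=(\omega_{ij})\in\R^{n\times n}$.

\begin{proposition}[{\cite[Sec.~3.2]{SS21}}]
The assignment flow \eqref{eq:AF} is equivalent to the system
\begin{equation}\label{eq:Sflow}
\dot W=R_W\bar S,\qquad \dot{\bar S}=R_{\bar S}(\Omega\bar S),\qquad
W_i(0)=\one/c,\quad \bar S(0)=S(W(0)).
\end{equation}
If $\Omega$ is symmetric, the equation for $\bar S$ is the Riemannian gradient
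descent flow of $-\frac12\la\bar S,\Omega\bar S\ra$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo $\R\one$. A curve in $\mc S$ satisfies
$\dot p=R_pv$ if and only if $\frac{d}{dt}\log p\equiv v$, because
$(R_pv)/p\equiv v$, $R_p(\dot p/p)=\dot p$ and $R_p\one=0$. Let $W$ solve
\eqref{eq:AF}. It exists for all $t\ge0$, since $|\frac{d}{dt}\log W_{ik}|\le1$.
With $\bar S=S(W)$, Lemma~\ref{lem:mean} yields
\[
\frac{d}{dt}\log\bar S_i\equiv\sum_j\omega_{ij}\frac{d}{dt}\log W_j
\equiv\sum_j\omega_{ij}\bar S_j .
\]
Thus $(W,\bar S)$ solves \eqref{eq:Sflow}, and it is the only solution because the
vector field is smooth. For symmetric $\Omega$, the derivative of
$\frac12\la\bar S,\Omega\bar S\ra$ in direction $X$ is $\la\Omega\bar S,X\ra$. By
\eqref{eq:R}, its Riemannian gradient is $R_{\bar S}(\Omega\bar S)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The obstruction found by Savarino and Schn\"orr is visible on a single simplex,
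where it is caused by the normalization of the geometric mean. Clearing that
normalization reduces the theorem to evaluating \eqref{eq:products} at one point.
Proposition~\ref{prop:all} adds that no graph with an edge admits a potential, even
locally, whatever the data and the number $c\ge2$ of labels.

Two remarks indicate the scope of the argument.
\begin{itemize}
\item The power function plays no special role in Lemma~\ref{lem:key}. The proof
applies to $q_k=h(b_kp_k)$ for any smooth $h>0$ with $h'>0$, in which case
$\partial_uZ=h'(t)(b_1-b_2)$ at the test point.
\item Like \cite[Thm.~3.4]{SS21}, our statements concern the Fisher-Rao metric.
They do not exclude Lyapunov functions, or gradient structures with respect to
other metrics.
\end{itemize}

\end{document}
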